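# Recognizing Weakly Chordal Graphs in Matrix Multiplication Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph is weakly chordal if neither it nor its complement has an induced cycle of length at least five. Since 2000, the best bound for recognizing these graphs has been $O(n+m^2)$, which is $O(n^4)$ on dense inputs. We give two strongly subcubic algorithms:

- A deterministic algorithm running in $O(\mathsf{MM}(n)\log n)=n^{\omega+o(1)}$ time, where $\mathsf{MM}(n)$ is the time to multiply two $n\times n$ matrices.
- A randomized combinatorial algorithm running in $O(n^{5/2}\log^2 n)$ time.

In contrast, looking for such a cycle in the graph alone, or in its complement alone, is at least as hard as Triangle Detection.

Both algorithms rest on a new characterization: a graph is weakly chordal exactly when its vertices can be ordered so as to avoid one pattern on four vertices and one pattern on five.

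## 1 Introduction

In the Weakly Chordal Recognition problem, we receive a graph $G$ with $n$ vertices and $m$ edges, and must decide whether it is free of holes and antiholes. Here a *hole* is an induced cycle on at least five vertices, and an *antihole* is a hole of the complement $\overline G$. Hayward [Hay85] introduced these graphs and proved that they are perfect. They include the chordal graphs, the chordal bipartite graphs, and the complements of both.

The direct recognition algorithm takes $O(n^5)$ time. Spinrad [Spi91] reduced this to $O(n^{4.376})$, and Spinrad and Sritharan [SS95] to $O(n^2m)$. In 2000, Hayward, Spinrad and Sritharan [HSS07] and Berry, Bordat and Heggernes [BBH00] obtained $O(n+m^2)$. To our knowledge, no better bound has been published since. Chordal graphs and chordal bipartite graphs, meanwhile, have long been recognizable in near-linear time [RTL76, Lub87, PT87].

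**Open Question 1.** *Can weakly chordal graphs be recognized in $O(n^{4-\varepsilon})$ time, or even in matrix multiplication time?*

The fast algorithms for the two subclasses compute a special ordering of the vertices and then check it. The $O(n+m^2)$ algorithms work with edges instead, and spend linear time on each. This suggests a structural question.

**Open Question 2.** *Are weakly chordal graphs characterized by a vertex ordering that is easy to check?*

We answer both questions affirmatively.

### 1.1 Our results for recognition

Let $\mathsf{MM}(n)=n^{\omega+o(1)}$ be the time to multiply two $n\times n$ zero-one matrices over the integers. It is known that $\omega<2.372$ [ADV+25], and a recent preprint gives $\omega\le 9/4$ [Ope26].

**Theorem 1.1.** *Weakly chordal graphs can be recognized deterministically in $O(\mathsf{MM}(n)\log n)$ time.*

One might expect fast matrix multiplication to be necessary for any subcubic bound. Each of the two conditions in the definition is hard to test on its own.

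**Proposition 1.2.** *Triangle Detection on $n$ vertices reduces in $O(n^2)$ time to detecting a hole, and also to detecting an antihole, in a graph on $4n+1$ vertices.*

A strongly subcubic combinatorial algorithm for either task would therefore give one for Boolean matrix multiplication [VW18]. (As usual, "combinatorial" means that fast matrix multiplication is not used.) This barrier disappears when the two conditions are tested together.

**Theorem 1.3.** *There is a combinatorial algorithm for Weakly Chordal Recognition running in $O(n^{5/2}\log^2 n)$ time. It rejects every graph that is not weakly chordal, and accepts a weakly chordal graph with probability $1-O(1/n)$.*

Table 1 compares these bounds with earlier ones.

| Time | Deterministic | Combinatorial | Reference |
|---|---|---|---|
| $O(n^{4.376})$ | yes | no | [Spi91] |
| $O(n^2m)$ | yes | yes | [SS95] |
| $O(n+m^2)$ | yes | yes | [HSS07, BBH00, NP07] |
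| $O(n^{5/2}\log^2 n)$ | no | yes | Theorem 1.3 |
| $O(\mathsf{MM}(n)\log n)$ | yes | no | Theorem 1.1 |

*Table 1: Algorithms for Weakly Chordal Recognition.*

### 1.2 A characterization by vertex orderings

A zero-one matrix is a *chain matrix* if the supports of its rows are linearly ordered by inclusion. Equivalently, no $2\times2$ submatrix is a permutation matrix, so the same holds for the columns.

**Definition 1.4 (Good orderings).** A linear ordering of $V(G)$ is *good* if:

- **(G1)** No induced path on four vertices has both ends before both middle vertices.
- **(G2)** For every vertex $u$, the adjacency matrix between the earlier non-neighbors of $u$ and the later neighbors of $u$ is a chain matrix.

**Theorem 1.5.** *A graph is weakly chordal if and only if it has a good ordering.*

For example, the reverse of a perfect elimination ordering of a chordal graph is good, and all of its matrices in (G2) are zero.

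**Paper organization.** Section 2 outlines the proofs, Section 3 discusses related work, and Section 4 fixes notation. Section 5 proves Proposition 1.2, and Section 6 proves Theorem 1.5. Sections 7 and 8 give the routines that construct and verify an ordering, assuming that certain counts are available. Section 9 computes these counts in two ways, proving Theorems 1.1 and 1.3. Section 10 lists open questions.

## 2 Technical Overview

### 2.1 The refinement approach

Call a vertex set of a weakly chordal graph *clean* if adding a new vertex with exactly this neighborhood keeps the graph weakly chordal. We maintain an ordered partition of the vertices in which every prefix is clean. Once all classes are singletons, the ordering is good.

Consider a class $W$, with the vertices $L$ to its left and $R$ to its right. Splitting $W$ by adjacency to a vertex $a\in L$ need not give a clean prefix. The correct rule also looks at $R$: put first the vertices of $W$ that are adjacent to $a$ *or share a neighbor in $R$ with $a$*. Taking complements gives a rule for vertices of $R$.

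Forbidding both holes and antiholes guarantees progress. For every $w\in W$, the matrix between $L\setminus N(w)$ and $R\cap N(w)$ is a chain matrix, so it has an all-zero row or an all-one column. The corresponding vertex either splits $W$ or can be ignored from then on.

### 2.2 The approach for fast refinement

A single split may be very unbalanced. We therefore work in $O(\log n)$ rounds, each of which halves the class sizes. Two matrix products at the start of a round count the relevant common neighbors and common non-neighbors.

These counts miss the vertices that leave $W$ during the round. To handle them, every $w\in W$ keeps a list of such vertices. By the chain property, an entry that a successful search passes over is inferior to the entry it finds, and can be deleted. We schedule the splits so that the entry found remains usable for the rest of the round.

### 2.3 The approach for a combinatorial algorithm

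The counts we need are mainly row and column sums of chain matrices. Reading $\tilde O(\sqrt n)$ random rows and columns reveals the approximate shape of such a matrix. The difficulty is to certify that a large block is constant without reading it.

Cleanness turns this into a connectivity question. Two nonadjacent vertices of a clean prefix have a common neighbor in a connected set outside the prefix as soon as both have a neighbor there. Connected components can be computed once per sampled vertex and shared by all the matrices.

## 3 Related Works

**Holes, two-pairs and separators.** The algorithms of [SS95, HSS07] use *two-pairs*, which are pairs of vertices joined only by induced paths of length two. The algorithm of [BBH00] examines the minimal separators around each edge. Nikolopoulos and Palios [NP07] detect holes and antiholes separately in $O(n+m^2)$ time.

Nogler, Totschnig and Vassilevska Williams [NTV26] recently obtained $\tilde O(n^\omega)$-time algorithms for listing two-pairs and for finding the components of $n$ induced subgraphs. These do not directly yield subcubic recognition. The two-pair algorithms modify the graph up to $\Theta(n^2)$ times, and the separator algorithm examines $m$ induced subgraphs.

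**Vertex orderings.** Many graph classes are defined by forbidden ordered patterns; see [FH21]. Condition (G1) weakens Chvátal's definition of a perfect order [Chv84]. Our plan of refining a partition and then verifying the result follows the algorithms for chordal graphs [RTL76] and doubly lexical orderings [Lub87, PT87]. The forests in Section 8 are elimination forests [Liu90], and comparing each vertex only with its parent goes back to [RTL76].

**Combinatorial algorithms for induced patterns.** Abboud, Akmal and Fischer [AAF25] gave a strongly subcubic combinatorial algorithm for detecting an induced $4$-cycle. Theorem 1.3 is a result of the same kind, proved by different methods.

## 4 Preliminaries

**Graph notation.** Throughout, $G=(V,E)$ is a simple graph given by its adjacency matrix. For distinct vertices, $u\sim v$ and $u\not\sim v$ denote adjacency and non-adjacency. A set is *anticonnected* if it is connected in $\overline G$. Two disjoint sets are *anticomplete* if no edge joins them.

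We use one result about weakly chordal graphs. Hayward [Hay85] proved that if $Y$ is an anticonnected minimal cutset of such a graph, then every component left after deleting $Y$ has a vertex adjacent to all of $Y$. Applying this to $G[X\cup Y\cup X']$ gives the following form.

**Lemma 4.1 (Hayward).** *Let $G$ be weakly chordal, and let $X,Y,X'$ be disjoint nonempty sets. Suppose that $X$ and $X'$ are connected and anticomplete, that $Y$ is anticonnected, and that every vertex of $Y$ has neighbors in both $X$ and $X'$. Then some vertex of $X$ is adjacent to all of $Y$.*

**Clean sets.** A *bridge* of $A\subseteq V$ is an induced path on at least four vertices whose ends lie in $A$ and whose interior lies outside $A$. An *antibridge* of $A$ is a bridge of $V\setminus A$ in $\overline G$. The set $A$ is *clean* if it has neither. In particular, $\emptyset$ and $V$ are clean.

If we add a vertex $z$ with neighborhood $A$, the holes through $z$ correspond to bridges of $A$, and the antiholes through $z$ to antibridges. So if $G$ is weakly chordal and $A$ is clean, the enlarged graph is weakly chordal.

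**Local matrices.** An ordered partition of $V$ is *clean* if every union of initial classes is clean. Given an ordered partition and a vertex $w$, let $L(w)$ and $R(w)$ be the unions of the classes before and after the class of $w$. Define

$$\mathrm{Row}(w)=L(w)\setminus N(w),\qquad \mathrm{Col}(w)=R(w)\cap N(w).$$

The *local matrix* $M(w)$ is the adjacency matrix between these two sets. The *zero set* of its row $a$ is $Z(a,w)=\mathrm{Col}(w)\setminus N(a)$. We regard a linear ordering as a partition into singletons, so (G2) says that all local matrices are chain matrices.

**Duality.** The *dual* of an instance is obtained by complementing the graph and reversing the order. This transposes each local matrix and exchanges its zeros and ones. It preserves weak chordality, cleanness of partitions, and (G2). It also preserves (G1), because the complement of a four-vertex path is a four-vertex path with the ends and middle vertices exchanged.

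## 5 A Lower Bound for Hole Detection

We use the standard reduction from triangles to induced $5$-cycles, and observe that it creates no other antiholes.

*Proof of Proposition 1.2.* Let $\Gamma$ be the input graph. Build $H$ from four copies $V_1,\dots,V_4$ of $V(\Gamma)$ and a vertex $v$ adjacent to all of $V_1\cup V_4$. For $i=1,2,3$, join $V_i$ to $V_{i+1}$ according to the edges of $\Gamma$. Join each vertex of $V_1$ to all of $V_4$ except its own copy.

The graph $H-v$ is bipartite. An antihole on at least six vertices still contains a triangle after any one vertex is deleted. Hence every antihole of $H$ is an induced $5$-cycle through $v$.

The two non-neighbors of $v$ on such a cycle are adjacent, so they lie in $V_2$ and $V_3$. The cycle is therefore $v,v_1,v_2,v_3,v_4$ with $v_i\in V_i$, where $v_1$ and $v_4$ are copies of the same vertex. It exists exactly when $\Gamma$ has a triangle. For holes, use $\overline H$. ∎

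## 6 Good Orderings

In this section we prove Theorem 1.5, starting with the easier direction.

**Lemma 6.1.** *If $G$ has a good ordering, then this ordering is clean and $G$ is weakly chordal.*

*Proof.* We first show:

> $(\ast)$ An induced path whose ends precede all its interior vertices has at most three vertices.

Take a shortest counterexample, and let $u$ be its earliest interior vertex. By minimality, the subpaths from $u$ to the two ends have at most three vertices each. By (G1), the whole path has at least five. So it is $a,b,u,b',a'$ with $a,a'<u<b,b'$, and it gives a $2\times2$ permutation submatrix of $M(u)$. This contradicts (G2). Thus $(\ast)$ holds, and no prefix has a bridge.

Suppose that $G$ has a hole, with earliest vertices $a<a'<u$. If $a\not\sim a'$, the longer arc between them violates $(\ast)$. If $a\sim a'$, apply $(\ast)$ to the two arcs from $u$ to $a$ and to $a'$ that avoid the edge $aa'$. The hole must be $a,b,u,b',a'$, again contradicting (G2). Antibridges and antiholes are excluded by duality. ∎

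For the rest of this section, $G$ is weakly chordal.

**Lemma 6.2.** *In a clean partition, every local matrix is a chain matrix.*

*Proof.* Suppose that rows $a,a'$ and columns $b,b'$ of $M(w)$ satisfy $a\sim b$, $a'\sim b'$, $a\not\sim b'$ and $a'\not\sim b$. If $a\not\sim a'$, then $a,b,b',a'$ or $a,b,w,b',a'$ is a bridge of $L(w)$. So $a\sim a'$, and dually $b\not\sim b'$. But then $a,b,w,b',a'$ is a hole. ∎

### 6.1 Pivots

Fix a clean partition $(L,W,R)$, where $L$ and $R$ may be empty. We call the vertices of $L\cup R$ *pivots*, and we call $L$ and $R$ the two *sides*. Each pivot is either *active* or *retired*. The following definitions are invariant under duality.

- A pivot in $L$ *sees* its non-neighbors. A pivot in $R$ *sees* its neighbors.
- For $a\in L$ and $b\in R$, we say that $b$ *blocks* $a$ if $a\sim b$, and that $a$ *blocks* $b$ otherwise.
- For a pivot $x$, let $D(x)$ be the set of $w\in W$ that are seen by $x$ and by no active pivot that blocks $x$.

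Thus, for $a\in L$, the set $D(a)$ consists of the non-neighbors of $a$ in $W$ that share no active neighbor in $R$ with $a$.

The state is *legal* if the partition is clean and $D(x)=W$ for every retired pivot $x$. Two operations preserve legality:

1. Retiring a pivot $x$ with $D(x)=W$. This can only enlarge the sets $D(\cdot)$.
2. Moving vertices from $W$ to one side as active pivots, provided the partition stays clean. A retired pivot sees every moved vertex, so no moved vertex blocks it.

The next three lemmas concern a legal state.

**Lemma 6.3.** *Let $L\subseteq A\subseteq L\cup W$, and let $P$ be a bridge or an antibridge of $A$. Then:*

1. *Some end of $P$ lies in $W$.*
2. *If $P$ is a bridge, each interior vertex in $R$ is adjacent to an interior vertex in $W$. If $P$ is an antibridge, each interior vertex in $L$ is nonadjacent in $G$ to an interior vertex in $W$.*
3. *No vertex of $P$ is retired.*

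*Proof.* By duality, assume that $P$ is a bridge. It is not a bridge of $L$, so it has an end $d\in W$. Let $a$ be the other end.

No two consecutive vertices of $P$ lie in $R$. Otherwise a maximal run of such vertices, together with its two neighbors on $P$, would be a bridge of $L\cup W$. Since $P$ has at least two interior vertices, (2) follows.

Suppose that an interior vertex $b\in R$ is retired. Then $b$ is adjacent to all of $W$. As $P$ is induced, its only vertices in $W$ are $d$ and the interior neighbor $w$ of $b$ given by (2). Hence $a\in L$, and $P$ is either $d,b,w,a$ or $d,b,w,b',a$ with $b'\in R$.

Now $a$ sees $d$ and blocks $b$. Since $d\in D(b)$, the pivot $a$ is retired, and so $w\in D(a)$. This excludes the first form of $P$, in which $a\sim w$. In the second form, $b'$ sees $w$ and blocks $a$, so $b'$ is retired. Then $b'\sim d$, a contradiction.

Finally, suppose that $a$ is retired. It has no neighbor in $W$, so its neighbor on $P$ lies in $R$. That neighbor is active, blocks $a$, and sees a vertex of $W$ by (2). This contradicts $D(a)=W$. ∎

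**Lemma 6.4 (Splitting).**

1. *For $x\in L$, the set $L\cup(W\setminus D(x))$ is clean. For $x\in R$, the set $L\cup D(x)$ is clean.*
2. *If no active pivot in $L$ sees $u\in W$, then $L\cup\{u\}$ is clean.*

*Proof.* The two statements in (1) are dual, so let $x\in L$, $D=D(x)$ and $A=L\cup(W\setminus D)$. Suppose that $P$ is a bridge or an antibridge of $A$, and put

$$X=V(P)\setminus A,\qquad Y=V(P)\cap A.$$

In both cases $X$ is connected, $Y$ is anticonnected, and every vertex of $Y$ has a neighbor in $X$. Also, no vertex of $X$ is adjacent to all of $Y$.

Every vertex of $X$ either lies in $D$ or is an active pivot in $R$ with a neighbor in $D$. For a bridge, this follows from parts (2) and (3) of Lemma 6.3. For an antibridge, $X$ consists of the two ends, which are adjacent in $G$, and it follows from parts (1) and (3).

Add a vertex $z$ with neighborhood $L$. The graph remains weakly chordal. Let $B$ be the set of active neighbors of $x$ in $R$, and consider the connected set $X'=\{z,x\}\cup B$.

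We claim that $X$ and $X'$ are disjoint and anticomplete. The vertex $z$ has no neighbor in $X$, and $D$ is anticomplete to $\{x\}\cup B$ by definition. Let $v\in X\cap R$, with a neighbor $w\in D$. Then $v\notin B$, so $v\not\sim x$. If $v$ had a neighbor $b\in B$, then $w,v,b,x$ would be a bridge of $L\cup W$. This proves the claim.

Since $x$ has no neighbor in $X$, we have $x\notin Y$, and so $Y$ is disjoint from $X'$. Each vertex of $Y\cap L$ is adjacent to $z$. Each vertex of $Y\cap W$ lies outside $D$, and hence has a neighbor in $\{x\}\cup B$. Lemma 4.1 now gives a vertex of $X$ adjacent to all of $Y$, a contradiction.

For (2), apply Lemma 6.3 with $A=L\cup\{u\}$. A bridge would have $u$ as one end and an active non-neighbor of $u$ in $L$ as the other. An antibridge would have an interior vertex in $L$, which would be active and nonadjacent to $u$. Both contradict the hypothesis. ∎

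By Lemma 6.4(1), we may always move $W\setminus D(x)$ to the side of $x$, or move $D(x)$ to the opposite side.

**Lemma 6.5.** *If some active pivot in $L$ sees $u\in W$, then an active pivot $x$ with $u\in D(x)$ exists and can be found in $O(n)$ time.*

*Proof.* Restrict $M(u)$ to its active rows and columns. We need an all-zero row or an all-one column. If there are no columns, any row will do.

Otherwise, start at the first row and first column. On reading a one, advance to the next row; on reading a zero, advance to the next column.

Whenever we read a one, the current column has ones in all earlier rows. Indeed, by induction this holds for the column in which we entered the current row. If that column differs from the current one, it has a zero in the current row. By Lemma 6.2, its support is then contained in that of the current column.

So if the rows run out, the current column is all ones. Symmetrically, if the columns run out, the current row is all zeros. ∎

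### 6.2 Proof of Theorem 1.5

One direction is Lemma 6.1. For the other, start from the clean partition with a single class, and consider any class $W$ with $|W|\ge2$. Make all vertices outside $W$ active pivots, and fix $u\in W$.

If no active pivot on the left sees $u$, split off $u$ by Lemma 6.4(2). Otherwise take $x$ from Lemma 6.5. If $D(x)\ne W$, split $W$ by Lemma 6.4(1). If $D(x)=W$, retire $x$ and repeat. Eventually $W$ is split.

We thus reach a clean linear ordering. It satisfies (G2) by Lemma 6.2. It satisfies (G1) because a violating path would be a bridge of a prefix. ∎

## 7 An Algorithm for Halving a Class

We now make the refinement efficient. Let $(L,W,R)$ be a clean partition of a weakly chordal graph, with $s=|W|\ge2$. Fix a set $\mathcal O\subseteq L\cup R$ of *old* pivots. All other pivots, including vertices that leave $W$ later, are *fresh*. The *count table* stores, for each $w\in W$,

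$$c(x,w)=\begin{cases}|\mathcal O\cap R\cap N(x)\cap N(w)| & \text{for } x\in L\cup W \text{ with } x\not\sim w,\\ |(\mathcal O\cap L)\setminus (N(x)\cup N(w))| & \text{for } x\in R\cup W \text{ with } x\sim w.\end{cases}$$

Whenever $x$ is a pivot that sees $w$, this is the number of old pivots that see $w$ and block $x$.

**Lemma 7.1.** *Let $\varphi=n-|\mathcal O|$. Given the count table, one can split $W$ into classes of size at most $s/2$, keeping the partition clean, in $O(\varphi n)$ time.*

We will use two cases. With $\mathcal O=L\cup R$, the time is $O(sn)$. With $\mathcal O=\emptyset$, the table is zero and the time is $O(n^2)$.

*Proof.* Let $W_0$ be the initial class. From now on $L,W,R$ denote the current sets, and initially all pivots are active. For a pivot $x$, let $\tau(x)$ be the number of retired old pivots on the opposite side.

- A fresh pivot is *heavy* if it sees more than $s/2$ vertices of $W_0$, and *light* otherwise.
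- A pivot $x$ is *due* if it sees more than $s/2$ vertices $w\in W_0$ with $c(x,w)\le\tau(x)$.
- An active pivot is *ready* if it is due, has not been marked as used, and is blocked by no active heavy fresh pivot.

While $|W|>s/2$, perform the following steps.

**(i) Choosing a pivot.** If there is a ready pivot $x$, choose it and mark it as used. Otherwise, take any $u\in W$. If no active pivot in $L$ sees $u$, move $u$ to $L$ and start the next iteration. If one does, choose $x$ by Lemma 6.5.

**(ii) Evaluating the pivot.** Compute $D=D(x)$, as described below.

**(iii) Splitting.** If $|D|>s/2$, move $W\setminus D$ to the side of $x$ and retire $x$. Otherwise, move $D$ to the opposite side.

Output the nonempty sets moved to $L$ in chronological order, then the final $W$, then the nonempty sets moved to $R$ in reverse order.

**Correctness.** The partition stays clean by Lemma 6.4. When $x$ is retired, we have $D(x)=W$, because vertices moved to its own side do not block it. So the state stays legal. Every output class has size at most $s/2$.

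The implementation of step (ii) rests on two claims.

**Claim 7.2.** *Suppose that an active pivot $x$ sees $w\in W$. Some active old pivot sees $w$ and blocks $x$ if and only if $c(x,w)>\tau(x)$.*

*Proof.* Let $y$ be a retired pivot on the side opposite to $x$. Since $w\in D(y)$, the pivot $y$ sees $w$ and is not blocked by $x$. Hence $y$ blocks $x$. So the retired pivots contribute exactly $\tau(x)$ to $c(x,w)$. ∎

**Claim 7.3.** *A light fresh pivot is never retired. If no pivot is ready at the start of some iteration, then no pivot that is active at that moment is ever retired.*

*Proof.* A pivot sees more than $s/2$ vertices of $W_0$ when it is retired. This gives the first statement.

For the second, call the moment $t$. Suppose that $x$ is the first of these pivots to be retired, and let $D$, with $|D|>s/2$, be the set computed for it at its retirement. No old pivot was retired in between, so $\tau(x)$ did not change. By Claim 7.2, the vertices of $D$ show that $x$ was due at time $t$.

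A heavy fresh pivot that was active at time $t$ is still active, and it sees a vertex of $D$. Hence it does not block $x$. Since $x$ was not ready at time $t$, it must have been used earlier.

In that earlier iteration, more than $s/2$ vertices of $W_0$ showed that $x$ was due. One of them, $w$, lies in $D$. The iteration did not retire $x$, so it removed from $W$ the set $D(x)$ of that time. Thus $w$ was not in this set.

By Claim 7.2, an active fresh pivot $y$ then saw $w$ and blocked $x$. It was light, because $x$ was ready. So $y$ is never retired, contradicting $w\in D$. ∎

**Evaluating a pivot.** Claim 7.2 handles the old pivots in constant time per $w\in W$. For each $w$ that $x$ sees and that this test does not eliminate, we must answer the query $(x,w)$: does some active fresh pivot see $w$ and block $x$? Call such a pivot a *witness*.

Each $w\in W$ keeps one list per side. When a fresh pivot that sees $w$ appears, we append it to the list of its side. At the start of step (ii), we also collect the set $B$ of active fresh pivots that block $x$ and have not been *discarded*. If step (iii) retires $x$, we discard the members of $B$. They remain active, but they see no vertex of the new $W$ and so can never again be witnesses.

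To answer $(x,w)$, scan in lockstep the set $B$ and the list of $w$ for the side opposite to $x$.

- If $B$ is exhausted and contains no witness, answer NO and leave the list unchanged.
- Otherwise, stop at the first witness in the list, delete all entries before it, and answer YES.

We must show that if a witness $y$ exists, then the list contains one. Suppose that $y$ was deleted by an earlier query $(x',w)$, which stopped at $y'$. Then $y'$ blocks $x'$ and $y$ does not.

The pivot $y'$ is still active by Claim 7.3. Indeed, either $x'$ was ready and $y'$ is light, or no pivot was ready in that iteration. Moreover $y'$ blocks $x$, since otherwise $x,x',y,y'$ would form a permutation submatrix of the current $M(w)$, contrary to Lemma 6.2.

So $y'$ is a witness that stayed in the list longer than $y$. Repeating the argument leads to a witness that is still in the list.

**Analysis.** At most $n$ iterations use a ready pivot. Every other iteration removes $u$ from $W$, since by Claim 7.3 it cannot retire a pivot. There are at most $s$ of these, and each spends $O(n)$ time in step (i). Building $B$ and passing over $W$ take $O(\varphi)$ time per iteration, as $s\le\varphi$.

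A YES answer costs $O(1)$ plus time proportional to the number of deleted entries. There are at most $s\varphi$ list entries overall.

The NO answers of one iteration cost $O(|D|(|B|+1))$. If $D$ is moved out, we charge $|D||B|$ to the vertices of $D$. Otherwise we charge it to the discarded members of $B$. Each kind of charge totals at most $s\varphi$.

It remains to find ready pivots. When a pivot $x$ appears, we compute by selection, in $O(s)$ time, the least value of $\tau(x)$ that makes it due (possibly $\infty$). We also keep the number of active heavy fresh pivots that block it.

Whenever a fresh pivot appears or retires, we update these numbers. For each side, we then rebuild the list of active unused pivots whose number is zero, sorted by threshold. With counting sort this takes $O(n)$ time, and it happens $O(\varphi)$ times. A ready pivot exists exactly when the head of one of the two lists is due. The total time is $O(\varphi n)$. ∎

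## 8 An Algorithm for Verifying an Ordering

In this section, $G$ is an arbitrary graph with a linear ordering $<$.

**Lemma 8.1.** *Given the row and column sums of all local matrices, one can decide in $O(n^2\log n)$ time whether the ordering is good.*

For $a\in\mathrm{Row}(u)$, let $C(a,u)$ be the component containing $u$ in $G[\{v:v\ge u\}\setminus N(a)]$. Consider the components of $G[\{v:v>u\}\setminus N(a)]$ that contain a neighbor of $u$. We call their earliest vertices the *$a$-children* of $u$.

For fixed $a$, this defines a forest on the later non-neighbors of $a$, in which $C(a,u)$ is the subtree of $u$. All these forests together have $O(n^2)$ edges. We will verify the following property along the way:

> **(M)** For every $u$ and all $a,a'\in\mathrm{Row}(u)$, if $Z(a,u)\subseteq Z(a',u)$ then $C(a,u)\subseteq C(a',u)$.

**Claim 8.2.** *Suppose that the ordering is good. If $a\in\mathrm{Row}(u)$, and $b>u$ is adjacent to $a$ and to a vertex of $C(a,u)$, then $b\sim u$. Moreover, (M) holds.*

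*Proof.* Take a shortest path from $u$ to $b$ within $C(a,u)\cup\{b\}$, and append $a$. The result is an induced path whose ends precede its interior. By $(\ast)$ it has three vertices, so $b\sim u$.

Suppose that $C(a,u)\not\subseteq C(a',u)$. As $C(a,u)$ is connected and contains $u$, some $b\in C(a,u)\setminus C(a',u)$ has a neighbor in $C(a',u)$. Then $b\sim a'$, and the first statement gives $b\sim u$. Hence $b\in Z(a,u)\setminus Z(a',u)$. ∎

*Proof of Lemma 8.1.* Let $f(a,u)$ be the sum of row $a$ in $M(u)$. Run the following steps on the instance and on its dual, and accept if no check fails.

**(i) Checking (G2).** For each $u$, sort the rows and the columns of $M(u)$ by nonincreasing sum. Check that, for every $j$, the $j$-th column sum equals the number of rows with sum at least $j$.

This condition holds for a chain matrix. Conversely, it implies that the first $j$ columns contain $\sum_a\min(f(a,u),j)$ ones, which is the maximum possible. So the ones of each row form an initial segment. After this step we know that (G2) holds, and we know every zero set as a final segment of the sorted columns.

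**(ii) Building the forests and checking (M).** Process the vertices $u$ from last to first. For each $a<u$, maintain the components of $G[\{v:v>u\}\setminus N(a)]$, with their earliest vertices, in a union–find structure. For two rows $a,a'$ of $M(u)$, define the check

$$\mathrm{Compare}(a,a'):\quad\text{every $a$-child $c$ of $u$ satisfies } a'\not\sim c \text{ and } f(a',c)\le f(a,c).$$

For the first row $a$, find the $a$-children of $u$ by looking up all vertices of $Z(a,u)$. Then, for each pair of consecutive rows $a,a'$ in turn:

- Run $\mathrm{Compare}(a,a')$.
- Find the $a'$-children of $u$ by looking up, in the structure of $a'$, the $a$-children of $u$ and the vertices of $Z(a',u)\setminus Z(a,u)$.
- If the two rows have equal sums, also run $\mathrm{Compare}(a',a)$.

Finally, for each row $a$, merge $u$ with the components of its $a$-children.

**(iii) Checking (G1).** Consider every $a$, every $u$ with $a\in\mathrm{Row}(u)$, and every $a$-child $c$ of $u$ with $f(a,c)>0$. Let $b$ be the last column of $M(c)$, in the sorted order, that has a one in row $a$. Check that $b\sim u$.

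**Correctness.** We show by induction that, as long as no check fails, step (ii) computes the children correctly and (M) holds at the processed vertices.

Suppose that $\mathrm{Compare}(a,a')$ succeeds at $u$. By (M) at each $a$-child $c$, we have $C(a,c)\subseteq C(a',c)$. Hence $C(a,u)\subseteq C(a',u)$. Also, in the structure of $a'$, the $a$-children of $u$ meet exactly the same components as $Z(a,u)$. So the $a'$-children are found correctly. Property (M) at $u$ follows by transitivity, since equal rows are compared in both directions.

Suppose that the ordering is good. We run $\mathrm{Compare}(a,a')$ only when $Z(a,u)\subseteq Z(a',u)$. By Claim 8.2, $a'$ then has no neighbor in $C(a,u)$. This set contains each $a$-child $c$ together with $Z(a,c)$, so the check succeeds. Step (iii) succeeds by the first statement of Claim 8.2. The same applies to the dual, so the algorithm accepts.

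Conversely, suppose that the algorithm accepts. Let $T(a,u)=\mathrm{Col}(u)\cap N(a)$. We claim that

$$T(a,c)\subseteq T(a,u)\quad\text{whenever $c$ is an $a$-child of $u$.}\tag{1}$$

Let $b'\in T(a,c)$, and let $b$ be the column examined in step (iii). The support of column $b$ in $M(c)$ is contained in that of column $b'$. Let $Q$ be the component containing $c$ in $\overline G[\{v:v\le c\}\cap N(b)]$. The dual of (M) gives $Q\subseteq N(b')$.

The vertices $c,a,u$ are all adjacent to $b$, and $c\not\sim a$ and $a\not\sim u$. Hence $u\in Q$ and $b'\sim u$, which proves (1).

Now suppose that an induced path $a,b,c,d$ violates (G1), where $a<d$. If $c<b$, then $c\in C(a,d)$ and $b\in T(a,c)$. Applying (1) along the forest path from $c$ to $d$ gives $b\sim d$, a contradiction. If $b<c$, then $c,a,d,b$ is an induced path of $\overline G$ that falls under the previous case in the dual instance. So (G1) holds.

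**Analysis.** For each $u$, the sets $Z(a',u)\setminus Z(a,u)$ of consecutive rows are disjoint. All other operations of steps (ii) and (iii) are charged to rows or to forest edges. Thus there are $O(n^2)$ union–find operations, and the total time, including sorting, is $O(n^2\log n)$. ∎

## 9 The Recognition Algorithms

Both algorithms start from the partition with a single class. In each round they apply Lemma 7.1 to every class of size at least two. These applications are independent, since splitting one class does not change the sets $L$ and $R$ of another. After at most $\lceil\log_2 n\rceil$ rounds we have a linear ordering, and we accept if Lemma 8.1 finds it good.

If $G$ is weakly chordal, the ordering is clean, and hence good as in Section 6.2. On other inputs Lemma 7.1 gives no guarantee, so we reject if the construction exceeds its time bound or fails to produce an ordering. By Lemma 6.1, only weakly chordal graphs are accepted.

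### 9.1 Proof of Theorem 1.1

Let $A$ be the adjacency matrix of $G$. For the current partition, let $B[b,w]=1$ if $b\in\mathrm{Col}(w)$, and $B[b,w]=0$ otherwise. Then

$$(AB)[x,w]=|R(w)\cap N(x)\cap N(w)|.$$

This product and its dual give the count tables of all classes, with $\mathcal O=L\cup R$. Splitting all classes then takes $\sum_W O(|W|n)=O(n^2)$ time. For the final ordering, the same two products give the row and column sums needed by Lemma 8.1. The total time is $O(\mathsf{MM}(n)\log n)$. ∎

### 9.2 Proof of Theorem 1.3

Let $\ell=\lceil\sqrt n\rceil$, and call a class *small* if it has at most $\ell$ vertices.

**Lemma 9.1.** *There is a combinatorial algorithm that, given any graph and any ordered partition, runs in $O(n^{5/2}\log n)$ time. It either reports failure or outputs the exact row and column sums of $M(w)$ for every $w$ in a small class. If the graph is weakly chordal and the partition is clean, it fails with probability $O(1/n^2)$.*

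*Proof.* Sample a set $S$ by including each vertex independently with probability $\min(1,5\ln n/\ell)$. Perform the following steps, and report failure if the time bound is exceeded. Steps (ii)–(iv) are performed for every $w$ in a small class.

**(i) Computing components.** For each $a\in S$, insert the non-neighbors of $a$ in $R(a)$ one at a time, from the last class backwards, and maintain the components of the inserted set. For every component created, store a bit vector marking the vertices of $G$ that have a neighbor in it.

For each $w$ in a small class with $a\in\mathrm{Row}(w)$, store the list $\mathcal C(a,w)$ of components of $G[R(w)\setminus N(a)]$ that contain a neighbor of $w$.

A row $a'$ of $M(w)$ *passes the test against $a$* if it has no neighbor in any component of $\mathcal C(a,w)$. The test takes $O(1+|\mathcal C(a,w)|)$ time, and passing it implies $Z(a,w)\subseteq Z(a',w)$.

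**(ii) Certifying zeros.** Read the sampled rows of $M(w)$, and fail if their zero sets are not nested. Let $Z_1\subsetneq\dots\subsetneq Z_r$ be their distinct nonempty zero sets, and put $Z_0=\emptyset$. Choose $b_i\in Z_i\setminus Z_{i-1}$ for each $i\ge1$.

For each row $a'$, let $j$ be the largest index with $a'\not\sim b_j$, or $0$ if there is none. Test $a'$ against a sampled row with zero set $Z_j$, spreading the rows with the same $j$ evenly over these sampled rows. If it passes, set $\alpha(a')=j$.

Otherwise, test $a'$ against a sampled row with zero set $Z_{j-1}$. Set $\alpha(a')=j-1$ if it passes, and fail if it does not. Tests for $Z_0$ pass automatically.

**(iii) Certifying ones.** Perform the duals of (i) and (ii). This gives sets of rows $\emptyset=U_0\subsetneq\dots\subsetneq U_{r'}$ and, for each column $b$, an index $\beta(b)$ such that $b$ is adjacent to all of $U_{\beta(b)}$.

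**(iv) Reading the remaining entries.** An entry $(a,b)$ is a *certified zero* if $b\in Z_{\alpha(a)}$, and a *certified one* if $a\in U_{\beta(b)}$. Column $b$ has $|U_{\beta(b)}|$ certified ones. The certified ones of a row are counted from the histogram of $\beta$.

To list the uncertified entries, process the rows $a$ by decreasing $\alpha(a)$. Keep the columns outside $Z_{\alpha(a)}$ in buckets according to $\beta$. The uncertified entries of row $a$ are those in the buckets $j$ with $a\notin U_j$. Read them, and add the ones found to the sums.

**Correctness.** Every certificate is valid for an arbitrary input, so any output is exact. From now on, assume that $G$ is weakly chordal and the partition is clean.

The test in step (i) is then exact. Suppose that $a'$ has a neighbor in some $C\in\mathcal C(a,w)$. A shortest path from $a'$ to $w$ through $C$ is induced, and it is not a bridge of $V\setminus R(w)$. So it has a single interior vertex, which lies in $Z(a,w)\setminus Z(a',w)$.

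By Lemma 6.2, all zero sets of $M(w)$ are nested. Hence a row $a'$ with index $j$ in step (ii) satisfies

$$Z_{j-1}\subsetneq Z(a',w)\subsetneq Z_{j+1},\tag{2}$$

where a bound is omitted if its index is out of range. So step (ii) does not fail, and $\alpha(a')$ is the largest $i$ with $Z_i\subseteq Z(a',w)$. The dual statements hold for step (iii).

**Analysis.** For each $w$, fix an order of the rows of $M(w)$ by increasing zero set, and an order of its columns by increasing support, independently of $S$. With probability $1-O(1/n^2)$, we have $|S|=O(\ell\log n)$, and every run of $\ell$ consecutive vertices in each of these orders meets $S$. Assume that this event holds.

For each $a\in S$, step (i) creates at most $n$ components, and each is absorbed at most once. Computing their bit vectors and the lists takes $O(n^2)$ time. A component in $\mathcal C(a,w)$ is absorbed when the class of $w$ is inserted, so it appears in the lists of only one class. Therefore

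$$\sum_w|\mathcal C(a,w)|\le \ell n.$$

Fix $w$ and $j\ge1$, and suppose that $h\ge1$ sampled rows have zero set $Z_j$. The rows satisfying (2) form a run whose only sampled members are these $h$ rows. There are thus $O(h\ell)$ of them. The rows that need a second test have zero sets strictly between $Z_{j-1}$ and $Z_j$, so there are fewer than $\ell$ of those.

Each sampled row is therefore used in $O(\ell)$ tests per $w$. All tests together take

$$O\big(n^2+\ell\cdot|S|\cdot\ell n\big)=O(n^{5/2}\log n)$$

time.

The zeros of a column form a final segment of the row order. From the first sampled row of this segment onwards, they are all certified. So each column has fewer than $\ell$ uncertified zeros, and dually each row has fewer than $\ell$ uncertified ones. The remaining work is thus $O(n(|S|+\ell))$ per vertex $w$, and the time bound is met. ∎

*Proof of Theorem 1.3.* Consider one round. There are at most $\sqrt n$ classes that are not small. We split each of them by Lemma 7.1 with $\mathcal O=\emptyset$, in $O(n^{5/2})$ total time.

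For the small classes, we use $\mathcal O=L\cup R$. The entries $c(x,w)$ with $x$ outside the class of $w$ count the ones in a row of $M(w)$ or the zeros in a column. Lemma 9.1 provides them. The entries with $x$ and $w$ in the same class are computed directly, in $\sum_W O(|W|^2n)=O(n^{5/2})$ time.

One more call to Lemma 9.1 provides the sums for Lemma 8.1. We use fresh randomness in each call, and reject if any call fails. There are $O(\log n)$ calls, so the total time is $O(n^{5/2}\log^2 n)$, and a weakly chordal graph is rejected with probability $O(1/n)$. ∎

## 10 Conclusions

Weakly chordal graphs have a vertex-ordering characterization, and this leads to recognition in matrix multiplication time. In Theorem 1.1, all steps other than computing the counts take $O(n^2\log n)$ time. Theorem 1.3 shows that the structure of these counts can replace general matrix multiplication. We therefore propose the following.

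**Conjecture.** *Weakly chordal graphs can be recognized in $n^{2+o(1)}$ time by a combinatorial algorithm.*

**Other open questions.** Our bounds depend only on $n$, so on very sparse graphs the $O(n+m^2)$ algorithms remain faster. Can a good ordering be found in time near-linear in $m$? It would also be interesting to know whether good orderings speed up coloring or maximum weight clique. Finally, Lemma 6.2 relies on excluding both holes and antiholes, and we leave open whether holes alone can be detected in matrix multiplication time.
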